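\documentclass[11pt]{article}
\usepackage{amssymb,amsthm,amsmath}

\newtheorem{proposition}{Proposition}
\newtheorem{thm}[proposition]{Theorem}
\newtheorem{lemma}[proposition]{Lemma}
\newtheorem{corollary}[proposition]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}[proposition]{Remark}

\def\P{{\bf P}}
\def\E{{\bf E}}
\def\R{{\bf R}}
\def\C{{\bf C}}
\def\ep{\varepsilon}
\def\la{\lambda}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\im}{Im}

\begin{document}

\title{On the inverse local times of reflecting diffusions}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
It\^o and McKean asked which subordinators are inverse local times of linear
diffusions. Krein's theory gives the answer if the process is allowed to jump
over gaps. We give a necessary and sufficient condition for recurrent reflecting
diffusions with continuous paths: the tail of the L\'evy measure is completely
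monotone, and no Dirichlet series approximates it too well at the origin. We
then prove two integral tests on the Krein measure. The first excludes jumps and
sticky points, and the second ensures that the diffusion solves a stochastic
differential equation. In particular, a subordinator whose Krein measure has a
regularly varying density comes from such an equation if and only if it has no
drift and an infinite L\'evy measure. The examples include perturbations of the
Ornstein--Uhlenbeck spectrum and a diffusion with singular speed measure.
\end{abstract}

\section{Introduction and preliminaries}

{\bf 1.1}\hskip2mm Let $m$ be a \emph{string}, that is, a non-zero Radon measure
on $\R_+=[0,\infty)$, and write $m(x):=m([0,x])$. Let $X$ be the recurrent
generalized diffusion in natural scale with generator
$\frac{d}{dm}\frac{d}{dx}$ and reflection at $0$. It is a time change of
reflecting Brownian motion, from which it inherits its local time at $0$. A
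\emph{gap} is a bounded component of $(0,\infty)\setminus\supp m$. The process
jumps over the gaps and is sticky at the atoms of $m$. We call $X$
\begin{itemize}
\item a \emph{reflecting diffusion} if $m$ has no gaps and $\supp m\neq\{0\}$;
\item a \emph{proper diffusion} if $\supp m=\R_+$ and $m$ has no atoms;
\item an \emph{It\^o diffusion} if $m$ is equivalent to Lebesgue measure.
\end{itemize}
Up to a change of scale, the first class consists of all regular recurrent
diffusions observed at a reflecting end point. The second is the class studied
by Salminen, Vallois and Yor \cite{SVY}. In the third, $X$ is a weak solution of
$dX=\sigma(X)\,dB$ with instantaneous reflection at $0$, where $\sigma^2=2/m'$.

The inverse local time of $X$ at $0$ is a subordinator. Its L\'evy measure $\nu$
has the density $\int{\rm e}^{-zt}M(dz)$, where $M$ is the \emph{Krein measure}.
With $\rho(dz):=M(dz)/z$, the tail $\bar\nu(t):=\nu((t,\infty))$ and the Laplace
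exponent are
\begin{equation}\label{exp}
\bar\nu(t)=\int_{(0,\infty)}{\rm e}^{-zt}\rho(dz),\qquad
\Phi(\la)=b\la+\int_{(0,\infty)}\frac{\la}{\la+z}\,\rho(dz),
\end{equation}
where $b\geq0$ and $\int\rho(dz)/(1+z)<\infty$. Any non-zero function $\Phi$ of
this form will be called an \emph{exponent}.

Our aim is to decide from $\Phi$ to which of the three classes $X$ belongs. In
Section 2 the exponents of reflecting diffusions are characterized (Theorem
\ref{IM}), and so are those of proper diffusions (Remark \ref{properrem}). The
condition involves all Dirichlet series of a certain kind, and is not easy to
check directly. Sections 3 and 4 therefore give explicit integral tests, one for
proper diffusions (Theorem \ref{phase}) and one for It\^o diffusions (Theorem
\ref{ito}). The tests are sufficient in general. For exponents which do not
oscillate too much they are also necessary (Corollaries \ref{corphase} and
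\ref{regular}). Section 5 contains examples.

The problem and the methods have the following background.
\begin{itemize}
\item The question which L\'evy measures arise from linear diffusions is due to
It\^o and McKean \cite{IM}. Knight \cite{Kn} and Kotani and Watanabe \cite{KW}
answered it for generalized diffusions: every exponent occurs, for exactly one
string. See also K\"uchler and Salminen \cite{KS}. This leaves undecided whether
the process so obtained has continuous paths. In \cite{SVY} the representation
(\ref{exp}) serves as a necessary condition, from which the infinite
divisibility of several excursion laws is deduced.
\item For particular subordinators one may compute the diffusion. Donati-Martin
and Yor \cite{DY} did so for the gamma process and for Esscher transforms of
stable subordinators. Our tests need no formula for the string.
\item Gaps and atoms are the indivisible intervals of de Branges' theory. The
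closest work known to us is by Belov and Borichev \cite{BB}. For discrete
spectral measures they express the presence of such an interval through exact
orthogonality and interpolation identities \cite[Lemmas 7 and 8]{BB}. For
spectral densities satisfying a smoothness condition they show that the
exponential type increases strictly along the chain \cite[Theorem 5]{BB}; this
conclusion does not exclude a singular part of $m$. Our criterion is a single
inequality, for arbitrary $M$, and our tests assume no smoothness.
\item Theorem \ref{leg} below, on which the criterion rests, is modelled on
Legendre's theorem for continued fractions. It is related to the local
Borg--Marchenko theorems of Simon \cite{Si}, M.~Langer and Woracek \cite{LW} and
H.~Langer \cite{La}. These locate points by the travel time $\int\sqrt{m'}$,
which does not see gaps or atoms.
\item Section 4 starts from the entropy identity of Bessonov and Denisov
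\cite{BD}. The new step is a differential inequality in the spectral parameter.
\end{itemize}

\noindent
{\bf 1.2}\hskip2mm We collect the known facts to be used. For (i) and (ii) see
Schilling, Song and Vondra\v cek \cite[Chapters 2, 6 and 7]{SSV}. For (iii)--(v)
see Kac and Krein \cite{KK}, Dym and McKean \cite{DM}, and \cite{KW}. The
Poisson formulas (\ref{poisson}) and (\ref{type}) may be found in
\cite[Section 2]{BD}, in the variable $i\sqrt\la$.

\begin{description}
\item{(i)} A Stieltjes function is a function
$S(\la)=c+\int_{\R_+}\sigma(dz)/(\la+z)$ on $\C\setminus(-\infty,0]$, with
$c\geq0$ and $\sigma\geq 0$. The functions $\la S(\la)$ are the complete
Bernstein functions. For $f\not\equiv0$, the following are equivalent: $f$ is
complete Bernstein, $\la/f$ is complete Bernstein, $1/f$ is Stieltjes. The
exponents are the non-zero complete Bernstein functions vanishing at $0+$. The
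Stieltjes functions with $S(1)=1$ form a compact set for locally uniform
convergence, and they satisfy
\begin{equation}\label{bounds}
|S(\la)|\leq\frac{2(1+|\la|)}{|\im\la|},\qquad
\frac1{|S(\la)|}\leq\frac{2|\la|(1+|\la|)}{|\im\la|}.
\end{equation}

\item{(ii)} A non-zero complete Bernstein function $f$ has the unique
representation
$$
f(\la)=f(1)\exp\int_0^\infty\Big(\frac1{1+z}-\frac1{\la+z}\Big)\eta_f(z)\,dz,
$$
where $\eta_f(z)=\pi^{-1}\arg f(-z+i0)\in[0,1]$ is its \emph{phase}. Hence
\begin{equation}\label{bdd}
f(\infty)<\infty\iff\int_1^\infty\eta_f\,\frac{dz}z<\infty,\qquad
\lim_{\la\to\infty}\frac{f(\la)}\la>0\iff\int_1^\infty(1-\eta_f)\frac{dz}z<\infty.
\end{equation}
For $\la>0$ we also have the absolutely convergent integral
\begin{equation}\label{poisson}
\log f(\la)=\int_0^\infty\log|f(-z+i0)|\,\omega_\la(dz),\qquad
\omega_\la(dz):=\frac{\sqrt\la\,dz}{\pi\sqrt z\,(\la+z)}.
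\end{equation}
Each $\omega_\la$ is a probability measure. We write $\eta$ for $\eta_\Phi$.

\item{(iii)} By Krein's theorem, $m\mapsto\Phi$ is a bijection from strings to
exponents. Vague convergence of strings corresponds to pointwise convergence of
exponents (Kasahara \cite{Ka}). Finitely supported strings correspond to
rational exponents. Moreover,
\begin{equation}\label{ends}
\frac1{\Phi(\infty)}=\inf\supp m,\qquad b=m(\{0\}),\qquad \Phi'(0+)=m(\R_+).
\end{equation}

\item{(iv)} Let $n$ be a finite measure with $a:=\max\supp n<\infty$. We allow
$n=0$, with $a=0$. Consider the solutions of
$$
f(x)=f_0(x)+\la\int_{[0,x]}(x-s)f(s)\,n(ds)
$$
for $f_0(x)=1$ and for $f_0(x)=x$. Denote their values at $a$ by $u,v$ and their
right derivatives at $a$ by $P,Q$, respectively. These are real entire functions
of $\la$, of growth $\exp O(|\la|^{1/2})$, with
$$
uQ-vP=1,\qquad Q(0)=1,\qquad v(0)=a.
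$$
The exponent of $n$ is $P/Q$. If $\widetilde m$ is a string with exponent
$\Psi$, then the string $n+\widetilde m(\cdot-a)$ has the exponent
\begin{equation}\label{concat}
\frac{P+u\Psi}{Q+v\Psi}=\frac PQ+\frac1{Q^2}\Big(\frac1\Psi+\frac vQ\Big)^{-1}.
\end{equation}
The function $v/Q$ is Stieltjes, and so is $u/P$ if $n\neq0$. They are the Green
kernels at $(a,a)$ for killing and for reflection at $0$. As $\la\to\infty$,
\begin{equation}\label{back}
v/Q\to0,\qquad \la u/P\to1/n(\{a\}),\qquad
\la v/Q\to1/n(\{a\})\ \ {\rm if}\ a>0.
\end{equation}

\item{(v)} Let $n'$ be the density of the absolutely continuous part of $n$, and
put $\theta:=\int_0^a\sqrt{n'(s)}\,ds$. By Krein's formula, $Q$ has
$(\theta/\pi+o(1))\sqrt z$ zeros in $[-z,0]$ as $z\to\infty$, and
\begin{equation}\label{type}
\log Q(\la)=\theta\sqrt\la+\int_0^\infty\log|Q(-z)|\,\omega_\la(dz),\qquad\la>0,
\end{equation}
with absolute convergence.
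\end{description}

\noindent
{\bf 1.3}\hskip2mm We draw some consequences of (iv). Since $P$ and $Q$ have no
common zeros, the zeros of $Q$ are the poles of $P/Q$. Therefore
\begin{equation}\label{disc}
\frac{P(\la)}{Q(\la)}=b_*\la+\sum_i\frac{c_i\la}{\la+z_i},\qquad
Q(\la)=\prod_i\Big(1+\frac\la{z_i}\Big),
\end{equation}
where $b_*\geq0$, $c_i>0$, and $0<z_1<z_2<\dots$ is an empty, finite or infinite
sequence with
\begin{equation}\label{summ}
\sum_i\frac{1+|c_i|}{z_i}<\infty.
\end{equation}
At $-z_i$ we have $P=-c_iz_iQ'$ and $v=-1/P$. The Stieltjes function $v/Q$ is
meromorphic and vanishes at $+\infty$, so
\begin{equation}\label{beta}
\frac{v(\la)}{Q(\la)}=\sum_i\frac{\beta_i}{\la+z_i},\qquad
\beta_i:=\frac1{c_iz_iQ'(-z_i)^2}.
\end{equation}
Consequently,
\begin{equation}\label{pos}
a=\sum_i\frac{\beta_i}{z_i}
=\sum_i\frac1{c_i}\prod_{j\neq i}\Big(1-\frac{z_i}{z_j}\Big)^{-2},
\qquad n(\R_+)=b_*+\sum_i\frac{c_i}{z_i}.
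\end{equation}

Now cut the string $m$ at a mass level $y$, where $0\leq y<m(\R_+)$. The
\emph{head} is the measure $n$ with distribution function $\min(m(x),y)$. It
ends at $x_y:=\inf\{x\geq0:m(x)\geq y\}$. The \emph{tail} is the string $m-n$,
moved to the left by $x_y$. Let $\Phi_y=P/Q$ and $\Psi_y$ be their exponents. By
(\ref{concat}),
\begin{equation}\label{rem}
R_y:=Q^2(\Phi-\Phi_y)=\Big(\frac1{\Psi_y}+\frac vQ\Big)^{-1},
\end{equation}
which is a non-zero complete Bernstein function. From (\ref{ends}) and
(\ref{back}) we read off two facts.
\begin{description}
\item{(G)} The number $1/R_y(\infty)=1/\Psi_y(\infty)$ is the length of the
interval $\{x:m(x)=y\}$. Thus the gaps correspond one-to-one to the levels $y$
for which $R_y$ is bounded.
\item{(A)} If $\lim_{\la\to\infty}R_y(\la)/\la>0$, then $x_y$ is an atom of $m$.
Conversely, this limit is positive if $m([0,x))<y<m([0,x])$ for some $x$.
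\end{description}

\section{A necessary and sufficient condition}

\subsection{Convergents of an exponent}

To make use of (G) and (A) we must recognize the functions $\Phi_y$ without
knowing $m$. Consider any function
$$
\Theta(\la)=b_*\la+\sum_i\frac{c_i\la}{\la+z_i},
$$
where $b_*\geq0$, the $c_i$ are \emph{real}, $0<z_1<z_2<\dots$, and (\ref{summ})
holds. Put $Q(\la):=\prod_i(1+\la/z_i)$. We call $\Theta$ a \emph{convergent} of
$\Phi$ if $\Theta\not\equiv\Phi$ and
\begin{equation}\label{F}
F(\la):=Q(\la)^2\,\frac{\Phi(\la)-\Theta(\la)}\la
\end{equation}
has a finite non-negative limit as $\la\to+\infty$ along the real axis. It is
not assumed that $\Theta$ comes from a string.

\begin{thm}\label{leg}
The convergents of $\Phi$ are exactly the functions $\Phi_y$, $0\leq y<m(\R_+)$.
\end{thm}

The main step is that the bound on the positive axis forces positivity.

\begin{lemma}\label{posit}
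If $\Theta$ is a convergent of $\Phi$, then $F$ is a Stieltjes function.
\end{lemma}

\begin{proof}
Write $h:=\Phi/\la$ and $h_*:=\Theta/\la$. Then $h$ is Stieltjes, $h_*$ is a
difference of two Stieltjes functions, and $Q^2h_*$ is entire.

{\sl Step 1: factorization.} The idea comes from the factorization of generalized
Nevanlinna functions in \cite{DLLS}. Choose non-zero, finitely supported
measures $\rho_k$ on $(0,\infty)\setminus\{z_1,z_2,\dots\}$ such that
$h_k(\la):=b+\int\rho_k(dz)/(\la+z)$ tends to $h(\la)$. Let $t_1<\dots<t_J$ be
the atoms of $\rho_k$. The only singularities of $F_k:=Q^2(h_k-h_*)$ are simple
poles at the points $-t_j$, and the residues are positive. Hence $F_k(-s_j)=0$
for some $s_j\in(t_j,t_{j+1})$, $j<J$. By interlacing,
$$
S_k(\la):={\rm const}\cdot\prod_{j<J}(\la+s_j)\Big/\prod_{j\leq J}(\la+t_j),
\qquad S_k(1)=1,
$$
is a Stieltjes function, and $D_k:=F_k/S_k$ is entire. By (\ref{bounds}),
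\begin{equation}\label{Dk}
|D_k(\la)|\leq C\,|Q(\la)|^2(1+|\la|)^3\,|\im\la|^{-2},
\end{equation}
with $C$ independent of $k$. On the circle $|\la|=r$ we have
$|\la^2-r^2|=2r|\im\la|$. The maximum principle for $(\la^2-r^2)^2D_k(\la)$
therefore gives
$$
|D_k(\la)|\leq C'r\,Q(r)^2,\qquad|\la|\leq r/2,\quad r\geq1.
$$
Along a subsequence, $D_k\to D$ and $S_k\to S$. Thus
$$
F=DS,
$$
where $S$ is Stieltjes with $S(1)=1$, and $D\not\equiv0$ is a real entire
function satisfying (\ref{Dk}). Since $\log Q(r)=o(r)$, the function $D$ is of
exponential type zero.

Let $a_j$ be the non-zero zeros of $D$, with multiplicities. Averaging the
logarithm of (\ref{Dk}) over circles, we get from Jensen's formula
$$
\sum_j\log^+\frac r{|a_j|}\leq2\sum_i\log^+\frac r{z_i}+O(\log r).
$$
Integration against $r^{-2}dr$ shows that $\sum1/|a_j|<\infty$. By Hadamard's
theorem,
$$
D(\la)=c\,\la^q\prod_j(1-\la/a_j).
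$$
There is no exponential factor, because both $D$ and the product are of
exponential type zero.

{\sl Step 2: $D$ has degree at most one.} For $z\geq1$, the function $F(z)$ is
bounded and $S(z)\geq1/z$. Hence
\begin{equation}\label{lin}
|D(z)|\leq Cz,\qquad z\geq1.
\end{equation}
Almost everywhere on the negative axis, $D=Q^2(h-h_*)/S$ in the sense of
boundary values. By (\ref{poisson}), the values of $\log^+|h-h_*|$ and
$\log|S|$ at $-z+i0$ are integrable against $z^{-3/2}dz$ on $(1,\infty)$.
Estimating $|D(z)D(-z)|$ in this way, and using
$|1-z^2/a_j^2|\geq|1-z^2/|a_j|^2|$, we obtain
\begin{equation}\label{ineq}
\sum_j\log\Big|1-\frac{z^2}{|a_j|^2}\Big|
\leq2\sum_i\log\Big|1-\frac z{z_i}\Big|+e(z)
\end{equation}
for a.e.\ $z>1$, where $e\geq0$ is integrable against $z^{-3/2}dz$. On $(0,1]$
both sums are $O(z)$ near $0$ and have only finitely many singularities, all
logarithmic. So we may assume that (\ref{ineq}) holds a.e.\ on $(0,\infty)$,
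with $K:=\int_0^\infty e(z)z^{-3/2}dz<\infty$.

For $a>0$ we have the classical integrals
$$
\int_0^\infty\log\Big|1-\frac za\Big|\frac{dz}{z^{3/2}}=0,\qquad
\int_0^\infty\log\Big|1-\frac{z^2}{a^2}\Big|\frac{dz}{z^2}=0,\qquad
\int_0^\infty\log\Big|1-\frac{z^2}{a^2}\Big|\frac{dz}{z^{3/2}}=\frac{2\pi}{\sqrt a}.
$$
Each integrand changes sign once, from minus to plus. Introduce the weight
$w_r(z):=z^{-2}\min(z,r)^{1/2}$. Since $z^{3/2}w_r$ is non-increasing and
$z^2w_r$ is non-decreasing, the first two integrals give
$$
\int_0^\infty\log\Big|1-\frac za\Big|\,w_r(z)\,dz\ \leq\ 0\ \leq\
\int_0^\infty\log\Big|1-\frac{z^2}{a^2}\Big|\,w_r(z)\,dz=:I_r(a).
$$
The positive part of the first integrand and the modulus of the second have
integrals at most $C\sqrt r/a$. We may therefore integrate (\ref{ineq}) against
$w_r$ term by term, and we get $\sum_jI_r(|a_j|)\leq K$. Letting $r\to\infty$,
Fatou's lemma yields
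$$
\sum_j|a_j|^{-1/2}\leq K/(2\pi)<\infty.
$$
Consequently $\log\max_{|\la|=r}|D(\la)|=o(\sqrt r)$. By the
Phragm\'en--Lindel\"of theorem, an entire function of this growth which is
bounded on a half-line is constant. In view of (\ref{lin}), this applies to
$(D(\la)-D(0))/\la$. Hence $D(\la)=d_0+d_1\la$.

{\sl Step 3: positivity.} If $d_1\neq0$, then $\la S(\la)$ is bounded, so $S$
has no constant term and its measure is finite. Whether or not $d_1=0$, it
follows that
$$
F(\la)=F(\infty)+\int_{\R_+}\frac{\tau(dz)}{\la+z}
$$
for a signed measure $\tau$ with $\int|\tau|(dz)/(1+z)<\infty$. By hypothesis,
$F(\infty)\geq0$. For every $r>0$, the definition (\ref{F}) shows that
$$
F(\la)-\int_{(0,r]}\frac{Q(-z)^2\rho(dz)}{\la+z}
$$
extends analytically to the disc $|\la|<r$. By Stieltjes inversion,
$\tau(dz)=Q(-z)^2\rho(dz)\geq0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{leg}]
Each $\Phi_y$ is a convergent, by (\ref{disc}) and (\ref{rem}). Conversely, let
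$\Theta$ be a convergent. We may assume $\Theta\not\equiv0$, since
$\Phi_0\equiv0$. By Lemma \ref{posit}, $R:=\la F=Q^2(\Phi-\Theta)$ is an
exponent, so $1/R$ is a Stieltjes function. Let $\sigma$ be its measure. As
$\la$ approaches $-z_i$ vertically,
$$
\frac{R(\la)}{\la+z_i}\to z_iQ'(-z_i)^2\big(c_i-\rho(\{z_i\})\big),\qquad
\frac{\la+z_i}{R(\la)}\to\sigma(\{z_i\}).
$$
The product of these limits is $1$. Hence $c_i>\rho(\{z_i\})\geq0$ and
$\sigma(\{z_i\})\geq\beta_i$, where $\beta_i$ is defined by the second formula
in (\ref{beta}). In particular, $\Theta$ is an exponent and
$a:=\sum\beta_i/z_i<\infty$. Moreover,
$$
\frac1R=B+\frac1\Psi,\qquad B(\la):=\sum_i\frac{\beta_i}{\la+z_i},
$$
where $1/\Psi$ is a Stieltjes function which is infinite at $0+$. Thus $\Psi$ is
the exponent of a string $\widetilde m$.

Let $Q_k$ and $B_k$ be the product and the sum restricted to $i\leq k$, and put
$$
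\Theta_k(\la):=b_*\la+\sum_{i\leq k}\frac{c_{i,k}\la}{\la+z_i},\qquad
c_{i,k}:=c_i\prod_{j>k}\Big(1-\frac{z_i}{z_j}\Big)^2.
$$
Since $c_{i,k}\uparrow c_i$, we have $\Theta_k\to\Theta$. The rational exponent
$\Theta_k$ belongs to a finitely supported string $n_k$. The coefficients were
chosen so that $c_{i,k}Q_k'(-z_i)^2=c_iQ'(-z_i)^2$. By (\ref{beta}), the
function $v/Q$ of $n_k$ is therefore $B_k$, and $n_k$ ends at $B_k(0)$, which
increases to $a$. By (\ref{concat}), the string
$n_k+\widetilde m(\cdot-B_k(0))$ has the exponent
$$
\Theta_k+\frac1{Q_k^2}\Big(\frac1\Psi+B_k\Big)^{-1}\ \longrightarrow\
\Theta+\frac R{Q^2}=\Phi.
$$
Now apply the continuity theorem in (iii) twice. The strings $n_k$ converge to
the string $n$ of $\Theta$, which is thus carried by $[0,a]$, and
$m=n+\widetilde m(\cdot-a)$. So $n$ is the head of $m$ at the level
$y=n(\R_+)<m(\R_+)$.
\end{proof}

\subsection{The problem of It\^o and McKean}

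We now state the criterion in terms of the L\'evy measure. Let
$$
d(t)=\sum_ic_i\,{\rm e}^{-z_it}
$$
be an empty, finite or infinite Dirichlet series, with real $c_i$ and
$0<z_1<z_2<\dots$ satisfying (\ref{summ}). Associate with it the random variable
$$
H:=\sum_i\frac{{\bf e}_i+{\bf e}_i'}{z_i},
$$
where the ${\bf e}_i,{\bf e}_i'$ are independent standard exponential variables.
Then $\E\,{\rm e}^{-\la H}=Q(\la)^{-2}$. We say that $d$ \emph{osculates}
$\bar\nu$ if $d\not\equiv\bar\nu$ and
\begin{equation}\label{osc}
\bar\nu(t)-d(t)=O\big(\P(H\leq t)\big),\qquad t\downarrow0.
\end{equation}
For example, the empty series osculates $\bar\nu$ exactly when $\nu$ is finite
and non-zero.

\begin{thm}\label{IM}
{\bf a.} A subordinator without killing, with L\'evy measure $\nu\neq0$, is the
inverse local time at $0$ of a reflecting diffusion if and only if $\bar\nu$ is
completely monotone and no Dirichlet series osculates it.

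{\bf b.} For any string, the osculating series correspond one-to-one to the
gaps. The gap belonging to $d$ is $(a,a+g)$, where
$$
a=\sum_i\frac1{c_i}\prod_{j\neq i}\Big(1-\frac{z_i}{z_j}\Big)^{-2},\qquad
g=\lim_{t\downarrow0}\frac{\P(H\leq t)}{\bar\nu(t)-d(t)},\qquad
m(a)=b+\sum_i\frac{c_i}{z_i}.
$$
\end{thm}

\begin{proof}
By Krein's theorem it suffices to prove part b. Let $d$ osculate $\bar\nu$. We
have $\P(H\leq t)>0$ for all $t>0$, because $\log Q(\la)=o(\la)$. Also,
$\bar\nu$ and $d$ are bounded on each interval $[t_0,\infty)$, $t_0>0$. So
$|\bar\nu(t)-d(t)|\leq C\,\P(H\leq t)$ for all $t>0$. Put
$\Theta(\la):=b\la+\sum c_i\la/(\la+z_i)$. Taking Laplace transforms, we find
$$
|\Phi(\la)-\Theta(\la)|\leq C\,Q(\la)^{-2},\qquad\la>0.
$$
Thus $\Theta$ is a convergent. By Theorem \ref{leg}, $\Theta=\Phi_y$ for some
$y$, and $R_y$ is bounded. By (G), there is a gap at the level $y$.

Conversely, let there be a gap of length $g$ at the level $y$. Then $R_y$ is
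bounded, so $\Phi_y$ has the same drift $b$ as $\Phi$. Let $d$ be the tail of
the L\'evy measure of $\Phi_y$; by (\ref{disc}) it is a Dirichlet series of the
required kind. The function $R_y(\la)/\la$ is the Laplace transform of a
completely monotone function $r$ with $r(0+)=R_y(\infty)=1/g$. Inverting the
Laplace transform in (\ref{rem}) gives
$$
\bar\nu(t)-d(t)=\E\big(r(t-H)\,;\,H<t\big),
$$
and hence
$$
r(t)\,\P(H\leq t)\leq\bar\nu(t)-d(t)\leq g^{-1}\,\P(H\leq t).
$$
So $d$ osculates $\bar\nu$, and the formula for $g$ holds. The formulas for $a$
and $m(a)=y$ are (\ref{pos}). The two constructions are inverse to each other.
\end{proof}

\begin{remark}\label{properrem}
The exponents of the diffusions in \cite{SVY} are now described as well. By
Theorem \ref{leg}, (G) and (A), the string has neither gaps nor atoms if and only
if every convergent satisfies
$$
Q(\la)^2\big(\Phi(\la)-\Theta(\la)\big)\to\infty\quad{\rm and}\quad
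Q(\la)^2\big(\Phi(\la)-\Theta(\la)\big)=o(\la),\qquad\la\to\infty.
$$
It remains to exclude bounded support. By a classical criterion of Krein, the
support is bounded exactly when $\Phi$ itself has the form (\ref{disc}),
(\ref{summ}) and the first sum in (\ref{pos}) is finite. This also follows from
1.3 and the approximation $n_k\to n$ above.
\end{remark}

\section{An integral test for proper diffusions}

Let $M'$ be the density of the absolutely continuous part of $M$. By
(\ref{exp}),
\begin{equation}\label{sin}
\sin\pi\eta(z)=\frac{\pi M'(z)}{|\Phi(-z+i0)|}\quad\hbox{for a.e. }z>0.
\end{equation}
The phase has a probabilistic meaning. Let $G_T$ be the last zero before an
independent exponential time of parameter $\alpha$. By \cite{SVY},
$\E_0\,{\rm e}^{-\la G_T}=\Phi(\alpha)/\Phi(\alpha+\la)$. So the L\'evy density
of $G_T$ is ${\rm e}^{-\alpha t}\int_0^\infty{\rm e}^{-zt}\eta(z)\,dz$.

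We show that a single gap or atom, at any distance from $0$, forces $\eta$ to
stay close to the values $0$ and $1$.

\begin{thm}\label{phase}
If
\begin{equation}\label{test1}
\int_1^\infty\sin\pi\eta(z)\,\frac{dz}z=\infty,
\end{equation}
then $X$ is a proper diffusion. More generally, this holds whenever
\begin{equation}\label{test1b}
\int_1^\infty|\eta(z)-\chi(z)|\,\frac{dz}z=\infty
\end{equation}
for every $\{0,1\}$-valued step function $\chi$ which has $O(\sqrt z)$ jumps in
$[0,z]$ as $z\to\infty$.
\end{thm}

\begin{proof}
Since $\sin\pi\eta\leq\pi|\eta-\chi|$, it is enough to prove the second
assertion. Assume that $X$ is not proper. We find a $\chi$ for which the
integral in (\ref{test1b}) converges.

The phase of a string with bounded support is an admissible $\chi$. Indeed,
$P/Q$ is real on the negative axis, and $PQ$ has $O(\sqrt z)$ zeros in $[-z,0]$
by its growth. So if $\supp m$ is bounded we take $\chi=\eta$. If there is a gap
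at the level $y=0$, then $\Phi$ is bounded, and by (\ref{bdd}) we may take
$\chi=0$.

In the remaining cases, cut the string at a level $y>0$ which either belongs to
a gap or lies strictly inside a jump of $m(\cdot)$. Consider the two complete
Bernstein functions
$$
R:=\Big(\frac1{\Psi_y}+\frac vQ\Big)^{-1},\qquad
\widetilde R:=\Big(\frac1{\Psi_y}+\frac uP\Big)^{-1}.
$$
By (\ref{concat}),
$$
\frac R{\widetilde R}=\frac QP\cdot\frac{P+u\Psi_y}{Q+v\Psi_y}=\frac\Phi{\Phi_y}.
$$
Let $\chi$ be the phase of $\Phi_y$. Then
$$
\eta-\chi=\eta_R-\eta_{\widetilde R}=(1-\eta_{\widetilde R})-(1-\eta_R).
$$
In the case of a gap, $R$ and $\widetilde R$ are at most $\Psi_y$, which is
bounded. In the case of an atom, $R(\la)/\la$ and $\widetilde R(\la)/\la$ have
positive limits, by (\ref{ends}) and (\ref{back}). In both cases (\ref{bdd})
shows that $|\eta-\chi|$ is integrable against $dz/z$ on $(1,\infty)$.
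\end{proof}

\begin{corollary}\label{corphase}
Suppose that, for some $\ep>0$, either $\eta\leq1-\ep$ near infinity or
$\eta\geq\ep$ near infinity. Then $X$ is a proper diffusion if and only if $b=0$
and $\nu$ is infinite. In particular, $\Phi^\alpha$ is the exponent of a proper
diffusion for every unbounded exponent $\Phi$ and every $\alpha\in(0,1)$.
\end{corollary}

\begin{proof}
The conditions are necessary by (\ref{ends}). If they hold, both integrals in
(\ref{bdd}) diverge for $f=\Phi$. Near infinity, $\sin\pi\eta$ is bounded below
by a positive multiple of $\eta$ in the first case, and of $1-\eta$ in the
second. So (\ref{test1}) holds. Finally, $\Phi^\alpha$ is unbounded, has no
drift, and has the phase $\alpha\eta\leq\alpha$.
\end{proof}

\begin{remark}
No condition on $\sin\pi\eta$ weaker than (\ref{test1}) is sufficient. If the
integral converges, replace $\eta$ by $\min(\eta,1-\eta)$ on $(1,\infty)$. This
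leaves $\sin\pi\eta$ unchanged and, by (\ref{bdd}), gives the exponent of a
compound Poisson process.
\end{remark}

\section{An integral test for It\^o diffusions}

\subsection{The test}

Condition (\ref{test1}) does not make $m$ absolutely continuous, see Section
5.3. For this we replace the arithmetic mean of $\sin\pi\eta$ by a geometric
mean. Fix any $z_0>0$ and define
$$
M_*(\la):=\exp\int_{z_0}^\infty\log M'(z)\,\omega_\la(dz)\ \in[0,\infty).
$$
Thus $M_*(\la)$ is a geometric mean of the Krein density at the scale $\la$.

\begin{thm}\label{ito}
If
\begin{equation}\label{test2}
\int_1^\infty\frac{M_*(\la)}{\Phi(\la)}\,\frac{d\la}\la=\infty,
\end{equation}
then $m$ is equivalent to Lebesgue measure on $\R_+$, that is, $X$ is an It\^o
diffusion.
\end{thm}

\begin{proof}
For a non-zero complete Bernstein function $f$ put
$$
\gamma_f(\la):=\exp\int_{z_0}^\infty\log\sin\pi\eta_f(z)\,\omega_\la(dz).
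$$
The phase of $\la/f$ is $1-\eta_f$, so $\gamma_{\la/f}=\gamma_f$. By (\ref{sin})
and (\ref{poisson}), $\gamma_\Phi(\la)=(\pi+o(1))M_*(\la)/\Phi(\la)$. The
hypothesis therefore reads
\begin{equation}\label{test2b}
\int_1^\infty\gamma_\Phi(\la)\,\frac{d\la}\la=\infty.
\end{equation}
In particular, $\log\sin\pi\eta$ is $\omega_\la$-integrable on $(z_0,\infty)$.

{\sl Step 1: two uses of Jensen's inequality.} First,
$$
\gamma_\Phi(\la)\leq\omega_\la([0,z_0])
+\int_{z_0}^\infty\sin\pi\eta(z)\,\omega_\la(dz).
$$
Here $\omega_\la([0,z_0])=O(\la^{-1/2})$ and
$\int_0^\infty\omega_\la(dz)\,d\la/\la=dz/z$. So (\ref{test2b}) implies
(\ref{test1}), and $X$ is proper.

Secondly, let $q(z):=2\sqrt{\la z}/(\la+z)$. The substitution $z=\la\tan^2\phi$
shows that $\int\log q\,d\omega_\la=-\log2$. Hence, for measurable
$0\leq\varphi\leq1$,
$$
\exp\int\log\varphi\,d\omega_\la\leq2\int\varphi q\,d\omega_\la
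=\frac4\pi\int_0^\infty\frac{\la\,\varphi(z)}{(\la+z)^2}\,dz.
$$
Take $\varphi=1$ on $[0,z_0]$ and $\varphi=\sin\pi\eta_f\leq\pi\eta_f$ on
$(z_0,\infty)$. Since $f'(\la)/f(\la)=\int\eta_f(z)(\la+z)^{-2}dz$, we obtain
\begin{equation}\label{jensen}
\gamma_f(\la)\leq\frac{4\la f'(\la)}{f(\la)}+\frac{2z_0}\la.
\end{equation}

{\sl Step 2: the entropy identity} (cf.\ \cite[Section 2]{BD}). The function
$m(\cdot)$ is now continuous and strictly increasing. We therefore index the
cuts by the position $x$ instead of the level $m(x)$. Thus $\Psi_x$ is the
exponent of the string to the right of $x$, and $u,v,P,Q,R$ refer to the cut at
$x$. For $\la>0$ let $\psi(x):=u-\Phi v$, so that $d\psi'=\la\psi\,dm$. By
(\ref{concat}),
$$
\psi(x)=\frac1{Q+v\Psi_x},\qquad\psi'(x)=P-\Phi Q=-\Psi_x\,\psi(x).
$$
Hence $d\log\psi=-\Psi_x\,dx$ and $d\log(-\psi')=-(\la/\Psi_x)\,dm$. Adding these
and integrating, we get
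\begin{equation}\label{W}
W_x(\la):=\int_0^x\Psi_s(\la)\,ds+\int_0^x\frac\la{\Psi_s(\la)}\,m(ds)
=\log\frac{\Phi\,(Q+v\Psi_x)^2}{\Psi_x}=\log\frac{Q^2\,\Phi\,\Psi_x}{R^2}.
\end{equation}
Let $L_x(z)$ be the value of $\log|Q^2\Phi\Psi_x/R^2|$ at $-z+i0$. Applying
(\ref{poisson}) to $\Phi,\Psi_x,R$ and (\ref{type}) to $Q$ gives
$$
W_x(\la)=2\sqrt\la\int_0^x\sqrt{m'(s)}\,ds+\int_0^\infty L_x\,d\omega_\la.
$$
On the negative axis $u,v,P,Q$ are real and $uQ-vP=1$. So
$\im\Phi=\im\Psi_x/|Q+v\Psi_x|^2$ there, and by (\ref{W})
$$
L_x(z)=\log\frac{\sin\pi\eta_{\Psi_x}(z)}{\sin\pi\eta(z)}
\quad\hbox{for a.e. }z>z_0.
$$
Put $C(x):=\pi^{-1}\int_0^{z_0}|L_x(z)|z^{-1/2}dz$. This is a finite measurable
function of $x$, and for all $\la\geq1$
\begin{equation}\label{entropy}
\log\frac{\gamma_{\Psi_x}(\la)}{\gamma_\Phi(\la)}\geq
W_x(\la)-2\sqrt\la\int_0^x\sqrt{m'(s)}\,ds-C(x).
\end{equation}

{\sl Step 3: a differential inequality.} Suppose that $m$ is not equivalent to
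Lebesgue measure. If $\{m'=0\}$ has positive Lebesgue measure, let $\mu$ be
Lebesgue measure on this set, and put $f_s:=\Psi_s$. Otherwise let $\mu$ be the
singular part of $m$, and put $f_s:=\la/\Psi_s$. In both cases $\mu$ is non-zero
and has no atoms. Restricting $\mu$ to a suitable set of positive measure, we
may assume that it has bounded support and that $C(x)\leq C_0$ for $\mu$-a.e.\
$x$. Define
$$
N_x(\la):=\int_0^xf_s(\la)\,\mu(ds),\qquad N(\la):=N_\infty(\la).
$$
Then $N$ is finite by (\ref{W}), positive and non-decreasing. Since
$0\leq\la f_s'\leq f_s$, it may be differentiated under the integral sign.

On $\{m'>0\}$ use the inequality $\Psi_s+\la m'(s)/\Psi_s\geq2\sqrt{\la m'(s)}$.
The remaining parts of $W_x$ dominate $N_x$, so the right-hand side of
(\ref{entropy}) is at least $N_x(\la)-C(x)$. Together with (\ref{jensen}), this
gives, for $\mu$-a.e.\ $x$ and all $\la\geq1$,
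$$
\gamma_\Phi(\la)\,{\rm e}^{N_x(\la)}\leq{\rm e}^{C_0}\gamma_{f_x}(\la)
\leq{\rm e}^{C_0}\Big(\frac{4\la f_x'(\la)}{f_x(\la)}+\frac{2z_0}\la\Big).
$$
Integrate this in $x$ against $f_x(\la)\,\mu(dx)=d_xN_x(\la)$. As $N_x$ is
continuous in $x$, we obtain
$$
\gamma_\Phi(\la)\big({\rm e}^{N(\la)}-1\big)\leq
{\rm e}^{C_0}\Big(4\la N'(\la)+\frac{2z_0}\la N(\la)\Big).
$$
Consequently,
$$
\int_1^\infty\gamma_\Phi(\la)\,\frac{d\la}\la\leq
{\rm e}^{C_0}\Big(4\int_{N(1)}^\infty\frac{ds}{{\rm e}^s-1}+2z_0\Big)<\infty,
$$
which contradicts (\ref{test2b}).
\end{proof}

\subsection{Consequences}

For Krein densities of regular growth, the evident obstructions at the origin
are the only ones.

\begin{corollary}\label{regular}
Suppose that $M$ is absolutely continuous on some interval $(z_0,\infty)$, with
a positive density satisfying
\begin{equation}\label{ORV}
C^{-1}\leq M'(z')/M'(z)\leq C,\qquad z_0<z\leq z'\leq2z.
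\end{equation}
This holds, in particular, for a density which is regularly varying at infinity.
Then the following are equivalent:
\begin{description}
\item{(a)} $b=0$ and $\nu$ is infinite;
\item{(b)} condition (\ref{test2}) holds;
\item{(c)} $X$ is an It\^o diffusion;
\item{(d)} $X$ is a proper diffusion.
\end{description}
\end{corollary}

\begin{proof}
By Theorem \ref{ito} and (\ref{ends}), only the implication from (a) to (b)
remains. From (\ref{ORV}),
$$
|\log M'(z)-\log M'(\la)|\leq C'(1+|\log(z/\la)|),\qquad z,\la>z_0.
$$
The $\omega_\la$-integral of the right-hand side does not depend on $\la$. Also
$\log M'(\la)=O(\log\la)$ and $\omega_\la([0,z_0])=O(\la^{-1/2})$. Hence
$M_*(\la)\geq cM'(\la)$ for large $\la$.

Let $A(\la):=\int\min(1,\la/z)\,\rho(dz)$. Since $b=0$, we have
$\Phi\leq A\leq2\Phi$. The function $p:=\la A'/A$ takes values in $[0,1]$, and
a.e.\ on $(z_0,\infty)$
$$
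p'(\la)=\frac{p(\la)(1-p(\la))}\la-\frac{M'(\la)}{\la A(\la)}.
$$
Suppose that (\ref{test2}) fails. Then the last term is integrable at infinity.
Since $p$ is bounded, the first term is integrable too. So $p$ has a limit, which
must be $0$ or $1$. If it is $0$, then $\int^\infty p\,d\la/\la<\infty$, so $A$
is bounded and $\nu$ is finite. If it is $1$, then
$\int^\infty(1-p)\,d\la/\la<\infty$, so $A(\la)/\la$ has a positive limit, which
is impossible when $b=0$. Both cases contradict (a).
\end{proof}

Without any regularity of $M$, an arbitrarily small perturbation produces an
It\^o diffusion.

\begin{corollary}\label{noise}
Let $\Phi$ be any exponent.

{\bf 1.} If $\Phi(\la)=O(\la^\alpha)$ at infinity, with $0<\alpha<1$, then
$\Phi(\la)+\ep\la^\alpha$ is the exponent of an It\^o diffusion for every
$\ep>0$.

{\bf 2.} For $0<\ep<1/2$, the function $\la^\ep\,\Phi(\la)^{1-2\ep}$ is the
exponent of an It\^o diffusion.
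\end{corollary}

\begin{proof}
In the first case the Krein density is at least $cz^\alpha$, so the ratio in
(\ref{test2}) is bounded below. In the second case the phase lies in
$[\ep,1-\ep]$, so the function $\gamma$ in (\ref{test2b}) is at least
$\sin\pi\ep$.
\end{proof}

\section{Case studies}

\subsection{Brownian motion with a gap}

Let $m$ be Lebesgue measure on $\R_+\setminus(1,1+g)$, where $g>0$, and write
$k=\sqrt\la$. For the cut at $y=1$ we have $Q=\cosh k$, $v=(\sinh k)/k$ and
$1/\Psi_1=g+1/k$. Hence
$$
\Phi(\la)=k\tanh k+\frac k{(1+gk+\tanh k)\cosh^2k},
$$
and
$$
\pi M'(z)=\frac{\sqrt z}{\cos^2\sqrt z+(\sin\sqrt z+g\sqrt z\cos\sqrt z)^2}.
$$
The unique osculating series is
$d(t)=2\sum_{i\geq1}\exp(-\pi^2(i-\frac12)^2t)$.

Here $\Phi(\la)-\sqrt\la=O(k{\rm e}^{-2k})$, and the Krein density is positive
and real analytic. So continuity of the paths follows neither from an asymptotic
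expansion of $\Phi$ in powers of $\la$ nor from local smoothness of $M$, and
(\ref{ORV}) cannot be dropped from Corollary \ref{regular}. On the other hand,
by Corollary \ref{noise}, the gap disappears when any positive multiple of an
independent $\frac12$-stable subordinator is added.

\subsection{Perturbed Ornstein--Uhlenbeck spectra}

For the reflecting Ornstein--Uhlenbeck process with parameter $1$, the exponent
is a multiple of $\Gamma((\la+1)/2)/\Gamma(\la/2)$, see \cite[Section 5]{SVY}.
This is the case $z_n=2n-1$, $a_n=2n$ of
$$
\Phi(\la)=c\,\la\prod_{n\geq1}\frac{1+\la/a_n}{1+\la/z_n},\qquad
0=a_0<z_1<a_1<z_2<\dots
$$
Assume only that all the distances $z_n-a_{n-1}$ and $a_n-z_n$ lie between two
positive constants. We claim that $\Phi$ is the exponent of a proper diffusion.

The phase equals $1$ on $(a_{n-1},z_n)$ and $0$ on $(z_n,a_n)$, so (\ref{test1})
fails. However, the number of intervals $(a_{n-1},a_n)$ inside $[r,2r]$ is of
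order $r$. A step function $\chi$ as in Theorem \ref{phase} is constant on all
but $O(\sqrt r)$ of them. Each interval on which it is constant contributes at
least a fixed positive multiple of $1/r$ to $\int_r^{2r}|\eta-\chi|\,dz/z$.
Summing over $r=2^j$ gives (\ref{test1b}).

\subsection{A singular diffusion}

Let $\eta=1/2$ on $\bigcup_{n\in{\bf Z}}[4^n,2\cdot4^n)$ and $\eta=0$ elsewhere.
Then $\Phi(4\la)=\sqrt2\,\Phi(\la)$, so the subordinator is semistable. By
Theorem \ref{phase}, $X$ is a proper diffusion.

Cut the string at any $x>0$. The function $z\mapsto\Phi(-z)$ is analytic on
$J_n:=(2\cdot4^n,4^{n+1})$, and so is $z\mapsto R(-z)$, where $R=Q(Q\Phi-P)$. As
$R$ is a non-constant complete Bernstein function, it is strictly monotone on
$-J_n$. Every zero of $Q$ in $-J_n$ is a zero of $R$, so there is at most one. By
(v), the number of these zeros is
$$
2^n\Big(\frac{2-\sqrt2}\pi\int_0^x\sqrt{m'(s)}\,ds+o(1)\Big),\qquad n\to\infty.
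$$
Hence $m'=0$ a.e. The speed measure is thus singular, with full support and no
atoms. In particular, (\ref{test2}) cannot be replaced by (\ref{test1}) in
Theorem \ref{ito}.

\begin{thebibliography}{99}

\bibitem{BB} Yu. Belov and A. Borichev. On the chain structure in the de Branges
spaces. arXiv:2112.03412.

\bibitem{BD} R. V. Bessonov and S. A. Denisov. A spectral Szeg\H o theorem on the
real line. {\it Adv. Math.} 359, 2020. arXiv:1711.05671.

\bibitem{DLLS} A. Dijksma, H. Langer, A. Luger and Yu. Shondin. A factorization
result for generalized Nevanlinna functions of the class $N_\kappa$.
{\it Integral Equations Operator Theory} 36:121--125, 2000.

\bibitem{DY} C. Donati-Martin and M. Yor. Some explicit Krein representations of
certain subordinators, including the Gamma process. {\it Publ. RIMS, Kyoto
Univ.} 42:879--895, 2006.

\bibitem{DM} H. Dym and H. P. McKean. {\it Gaussian Processes, Function Theory,
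and the Inverse Spectral Problem}. Academic Press, 1976.

\bibitem{IM} K. It\^o and H. P. McKean. {\it Diffusion Processes and Their Sample
Paths}. Springer, 1965.

\bibitem{KK} I. S. Kac and M. G. Krein. On the spectral functions of the string.
{\it Amer. Math. Soc. Transl. (2)} 103:19--102, 1974.

\bibitem{Ka} Y. Kasahara. Spectral theory of generalized second order
differential operators and its applications to Markov processes. {\it Japan. J.
Math.} 1:67--84, 1975.

\bibitem{Kn} F. B. Knight. Characterization of the L\'evy measures of inverse
local times of gap diffusion. In {\it Seminar on Stochastic Processes, 1981},
53--78. Birkh\"auser, 1981.

\bibitem{KW} S. Kotani and S. Watanabe. Krein's spectral theory of strings and
generalized diffusion processes. In {\it Functional Analysis in Markov
Processes}, Lecture Notes in Math. 923, 235--259. Springer, 1982.

\bibitem{KS} U. K\"uchler and P. Salminen. On spectral measures of strings and
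excursions of quasi diffusions. In {\it S\'eminaire de Probabilit\'es XXIII},
Lecture Notes in Math. 1372, 490--502. Springer, 1989.

\bibitem{La} H. Langer. Transfer functions and local spectral uniqueness for
Sturm--Liouville operators, canonical systems and strings. arXiv:1604.00416.

\bibitem{LW} M. Langer and H. Woracek. A local inverse spectral theorem for
Hamiltonian systems. {\it Inverse Problems} 27:055002, 2011.

\bibitem{SVY} P. Salminen, P. Vallois and M. Yor. On the excursion theory for
linear diffusions. {\it Japan. J. Math.} 2:97--127, 2007.

\bibitem{SSV} R. L. Schilling, R. Song and Z. Vondra\v cek. {\it Bernstein
Functions: Theory and Applications}, 2nd edition. De Gruyter, 2012.

\bibitem{Si} B. Simon. A new approach to inverse spectral theory, I. Fundamental
formalism. {\it Ann. of Math.} 150:1029--1057, 1999.

\end{thebibliography}
\end{document}
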